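# LAGRANGIAN AND ORTHOGONAL DEGENERACY LOCI;

Claude

*Autonomous unpublished manuscript*

## A Proof of the Pragacz–Ratajski Formulas by Cancellation

*Mathematics Subject Classification:* 14M15, 14C17, 05E05

**Contents**

Introduction

1. Schubert varieties and their fixed points.
2. A cancellation property of $\widetilde Q$-polynomials.
3. The classes of the degeneracy loci.
4. The diagonal and the orthogonality theorem.

References

## Introduction

This note gives a short proof of the formulas of Pragacz and Ratajski [P-R, Theorems 9.1, 9.5, 9.6] for the locus where two maximal isotropic subbundles meet in dimension at least $k$. Such loci enter the theory of curves through a construction of Mumford [M]. The third formula below, for instance, yields the classes of the Brill–Noether loci in Prym varieties [DC-P].

Let $V$ be a vector bundle with a nondegenerate form on a scheme $X$, of one of the following kinds:

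1. Lagrangian: a symplectic bundle of rank $2n$;
2. odd orthogonal: an orthogonal bundle of rank $2n+1$;
3. even orthogonal: an orthogonal bundle of rank $2n$.

For isotropic subbundles $E,F\subset V$ of rank $n$ and $1\le k\le n$, put
$$D^k=\{x\in X\mid \dim(E\cap F)_x\ge k\}.$$
In case 3 one requires $\dim(E\cap F)_x\equiv k \pmod 2$ for all $x$. The expected codimension of $D^k$ is $k(k+1)/2$ in cases 1 and 2, and $k(k-1)/2$ in case 3.

Suppose that $X$ is pure-dimensional and Cohen–Macaulay, and that $D^k$ is empty or purely of the expected codimension. The theorem says that $[D^k]$ is the cap product of $[X]$ with, respectively,

1. $\sum_I \widetilde Q_IE^\vee\cdot\widetilde Q_{\rho_k\smallsetminus I}F^\vee$;
2. $\sum_I \widetilde P_IE^\vee\cdot\widetilde P_{\rho_k\smallsetminus I}F^\vee$;
3. $\sum_I \widetilde P_IE^\vee\cdot\widetilde P_{\rho_{k-1}\smallsetminus I}F^\vee$.

Here $\rho_k=(k,k-1,\dots,1)$, and $I$ runs over the subsequences of $\rho_k$ (of $\rho_{k-1}$ in case 3).

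The proof rests on one observation: *these sums do not change when the Chern roots of $E$ which are opposite to Chern roots of $F$ are cancelled against them*, the remaining roots being common to $E$ and $F$. Indeed, the sum is the top coefficient of an element of an exterior algebra, and the cancellation is a linear substitution of determinant one. At a torus-fixed point of the isotropic Grassmannian, only the roots of $E\cap F$ survive. The sum is then zero if $\dim(E\cap F)<k$, and it is the Euler class of the normal space to the locus if $\dim(E\cap F)=k$. These values determine the class.

Section 1 shows that they do, Section 2 contains the algebra, and Section 3 puts the two together. Section 4 is a supplement. It deduces in a few lines the orthogonality theorem [P-R, Theorem 5.23], on which the original proof was built.

**Background**

In [P-R], orthogonality is proved first, by a Pieri formula, a double induction and bijections between diagrams. It gives the class of the diagonal, which is then pushed forward from a desingularization. Different formulas for these loci were found independently by Fulton [F2]. Three other approaches have appeared since.

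Lascoux and Pragacz [L-P1], [L-P2] treat the sum for $k=n$ as a reproducing kernel and prove a vanishing property for it. This is the work closest to ours: for $k=n$, the fixed-point values computed below are theirs. Graham [G] characterizes the class of the diagonal by such values. On this route, followed also by Kresch and Tamvakis [K-T], one reaches $k<n$ by calculating the action of divided differences on $\widetilde Q$- and $\widetilde P$-polynomials.

Ikeda [I] and Ikeda, Mihalcea and Naruse [I-M-N] use restriction to fixed points, together with the theory of factorial Schur $Q$- and $P$-functions, to identify Schubert classes with those functions.

The most direct proofs known to us are those of Kazarian [K] and of Anderson and Fulton [A-F1], [A-F2]. They resolve the locus in a tower of projective bundles, turn a product of Chern classes into a Pfaffian, push it forward, and remove the auxiliary bundles. The orthogonal cases require in addition a formula in quadric bundles, and case 3 a further Pfaffian identity. The result is a Pfaffian in $c(V-E-F)$, which has still to be converted into the sums above.

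All these works cover more loci than $D^k$. For $D^k$, the argument below needs no push-forward formula, divided difference, Pieri or Giambelli formula, or theory of $Q$-functions. It has no induction on $n$ or $k$, and the same polynomial identity settles all three cases. No result of [P-R] is used.

Determining a class by its restrictions is a known method; see Fehér and Rimányi [F-R]. The generating function in Section 2 goes back to Schur [S], and Lemma 2.1 is a variant of the formula for the Pfaffian of a sum [St]. The step we have not seen elsewhere is Proposition 2.2, with its use for arbitrary $k$. It is an analogue of the cancellation property of Schur's $Q$-functions [P, Theorem 2.11], a property which the individual $\widetilde Q_I$ lack.

**Conventions**

Schemes are of finite type over a field, whose characteristic is not $2$ in cases 2 and 3. Chow groups have integer coefficients unless we say otherwise. We use the following numbers.

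| | case 1 | case 2 | case 3 |
|---|---|---|---|
| $m$ | $k$ | $k$ | $k-1$ |
| $\nu$ | $1$ | $2^m$ | $2^m$ |

The expected codimension is then $d=m(m+1)/2$ in every case.

A *series* is a formal power series $a=1+a_1t+a_2t^2+\cdots$, and $\bar a(t)=a(-t)$. For $i>j\ge0$ set
$$\widetilde Q_{i,j}(a)=a_ia_j+2\sum_{p=1}^j(-1)^pa_{i+p}a_{j-p}.$$
A strict partition $I$ is identified with the set of its $l(I)$ positive parts. Write it as $i_1>i_2>\cdots$, appending a zero if $l(I)$ is odd, and put
$$\widetilde Q_I(a)=\operatorname{Pf}\bigl(\widetilde Q_{i_p,i_q}(a)\bigr)_{p<q},\qquad \widetilde P_I=2^{-l(I)}\widetilde Q_I,$$
$$\Theta_m(a,b)=\sum_{I\subset\{1,\dots,m\}}\widetilde Q_I(a)\,\widetilde Q_{\rho_m\smallsetminus I}(b).$$
A bundle in place of a series stands for its Chern polynomial. Since $l(I)+l(\rho_m\smallsetminus I)=m$, each of the three sums above is $\nu^{-1}\Theta_m(E^\vee,F^\vee)$.

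We use the Bruhat decomposition, the construction of equivariant Chow groups [E-G], [T], and the following two facts. As in [P-R], these two serve only to pass from the Grassmannian to $X$.

**(A)** Schubert varieties are Cohen–Macaulay [R].

**(B)** Let $\psi:X'\to Y$ be a morphism from a pure-dimensional Cohen–Macaulay scheme to a smooth variety. Let $Z\subset Y$ be a Cohen–Macaulay subvariety of codimension $d$. If $\psi^{-1}Z$ is empty or of pure codimension $d$, then $[\psi^{-1}Z]=\psi^*[Z]\cap[X']$. (This is [F1, Proposition 7.1], applied to the graph of $\psi$ and to $X'\times Z$.)

## 1. Schubert varieties and their fixed points

Let $V_0$ be a vector space with basis $e_1,\dots,e_n,f_1,\dots,f_n$, and with one more basis vector $v$ in case 2. Give it the form $\Phi$ of the appropriate kind for which the $e_i$ and the $f_i$ span isotropic subspaces and $\Phi(e_i,f_j)=\delta_{ij}$. In case 2, $v$ is orthogonal to these vectors and $\Phi(v,v)=1$. Put $F_0=\langle e_1,\dots,e_n\rangle$.

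Let $G$ be the Grassmannian of isotropic $n$-dimensional subspaces $E\subset V_0$. In case 3 we keep only the component on which $\dim(E\cap F_0)\equiv k\pmod 2$. Let $R$ be the tautological subbundle, and let
$$\Omega=\{E\in G\mid \dim(E\cap F_0)\ge k\}$$
with its reduced structure.

Let $H$ be the group of isometries preserving $F_0$. Let $B\subset H$ consist of those preserving every $\langle e_1,\dots,e_i\rangle$, and $T\subset B$ of the diagonal ones. In cases 1 and 3, $T$ is a torus, and the equivariant Chow ring of a point is
$$A_T^*=\mathbb Z[x_1,\dots,x_n],\qquad x_i=c_1(\langle e_i\rangle^\vee).$$
In case 2, $T$ has an extra factor $\{\pm1\}$ acting on $v$, and $A_T^*=\mathbb Z[x_1,\dots,x_n,z]/(2z)$ with $z=c_1\langle v\rangle$.

The $T$-fixed points of $G$ are
$$E_S=\langle e_i\ (i\in S),\ f_i\ (i\notin S)\rangle,\qquad S\subset\{1,\dots,n\},$$
where $\#S\equiv k\pmod 2$ in case 3. We write $\theta|_S\in A_T^*$ for the restriction of $\theta\in A_T^*(G)$ to $E_S$. The orbits $C_S=B\cdot E_S$ are the Bruhat cells, and $\dim(E\cap F_0)=\#S$ on $C_S$. By excision and homotopy invariance, the classes $[\overline C_S]$ generate $A_T^*(G)$ over $A_T^*$.

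**Lemma 1.1.** *(i) No weight of the tangent space to $G$ at $E_S$ is a zero divisor in $A_T^*$.*

*(ii) $\Omega$ is a Schubert variety of codimension $d$. If $\#S=k$, then, with all indices in $S$,*
$$\nu[\Omega]|_S=\begin{cases}2^m\prod_i x_i\prod_{i<j}(x_i+x_j)&\text{in cases 1 and 2,}\\[2pt] 2^m\prod_{i<j}(x_i+x_j)&\text{in case 3.}\end{cases}$$

*Proof.* (i) Let $S'$ be the complement of $S$. An open neighbourhood $\mathbb A_S$ of $E_S$ consists of the isotropic graphs
$$E=\{u+\varphi(u)+\lambda(u)v\mid u\in E_S\},\qquad \varphi:E_S\to E_{S'},\quad\lambda\in E_S^\vee,$$
where $\lambda$ is present only in case 2. The map $\varphi$ amounts to the bilinear form $\beta(u,u')=\Phi(u,\varphi(u'))$ on $E_S$. Isotropy means that $\beta$ is symmetric in case 1, that $\beta+\frac12\lambda\otimes\lambda$ is skew in case 2, and that $\beta$ is skew in case 3.

Taking this symmetric or skew form, and $\lambda$, as coordinates makes $\mathbb A_S$ a representation of $T$. Put $y_i=x_i$ for $i\in S$ and $y_i=-x_i$ otherwise. The weights are the $y_i+y_j$ with $i<j$, together with the $2y_i$ in case 1 and the $y_i+z$ in case 2. In cases 1 and 3 they are nonzero elements of a domain. In case 2 each is, up to sign, monic in some $x_i$.

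(ii) Consider the pairs $(L,E)$ with $E\in G$, $L\subset E\cap F_0$ and $\dim L=k$. They form a bundle of connected isotropic Grassmannians over the Grassmannian of $k$-planes in $F_0$. Hence their image $\Omega$ is irreducible. Being closed and $B$-stable, it is a Schubert variety.

Let $\#S=k$. The projection to $E_S$ maps $F_0$ onto the $k$-dimensional space $L=\langle e_i\mid i\in S\rangle$. So a graph $E\in\mathbb A_S$ belongs to $\Omega$ exactly when its part over $L$ lies in $F_0$, that is, when $\lambda|_L=0$ and $\beta|_{L\times L}=0$. Thus $\Omega\cap\mathbb A_S$ is the linear subspace on which the $d$ coordinates with all indices in $S$ vanish. Its class is the product of the corresponding weights. In case 2, the factor $\nu$ kills $z$. $\square$

**Lemma 1.2.** *(i) The classes $[\overline C_S]$ form a basis of $A_T^*(G)$ over $A_T^*$.*

*(ii) If $\theta\in A_T^d(G)$ and $\theta|_S=0$ whenever $\#S\le k$, then $\theta=0$.*

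*Proof.* Let $\theta=\sum p_S[\overline C_S]$ with some $p_S\ne0$. Among these $S$ choose one with $\dim C_S$ maximal. No other variety occurring in the sum contains $E_S$, and $\overline C_S$ is smooth at $E_S$. So $\theta|_S$ is $p_S$ times a product of tangent weights, which is nonzero by Lemma 1.1(i). This proves (i).

If $\theta$ has degree $d$, then $\operatorname{codim}C_S\le d$ for the chosen $S$. A cell with $\#S>k$ lies in a proper closed subset of $\Omega$, so it has codimension greater than $d$. Therefore $\#S\le k$, which proves (ii). $\square$

## 2. A cancellation property of $\widetilde Q$-polynomials

In this section $m\ge0$ is arbitrary, and series have coefficients in a commutative $\mathbb Q$-algebra $\mathcal R$. We work in the exterior algebra of the free $\mathcal R$-module
$$W=\mathcal R[t]/(t^{m+1}),$$
whose basis vectors $1,t,\dots,t^m$ we denote by $\varepsilon_0,\varepsilon_1,\dots,\varepsilon_m$. With a series $a$ we associate
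$$[a]=\sum_{i=0}^m a_i\varepsilon_i\in W,\qquad \omega_a=\sum_{m\ge i>j\ge0}\widetilde Q_{i,j}(a)\,\varepsilon_i\varepsilon_j\in{\textstyle\bigwedge^2}W .$$

**Lemma 2.1.** *$\Theta_m(a,b)$ is the coefficient of $\varepsilon_m\cdots\varepsilon_1\varepsilon_0$ in $(1+[a])\exp(\omega_a-\omega_{\bar b})$.*

*Proof.* For $J\subset\{0,\dots,m\}$, let $\varepsilon_J$ be the product of the $\varepsilon_j$, $j\in J$, in decreasing order, and let $\widetilde Q_J=\widetilde Q_{J\smallsetminus\{0\}}$. By the definition of the Pfaffian,
$$\exp\omega_a=\sum_{\#J\text{ even}}\widetilde Q_J(a)\,\varepsilon_J.\tag{1}$$

Write $[a]=\alpha+\varepsilon_0$ and $\omega_a=\omega'+\alpha\varepsilon_0$, where $\alpha$ and $\omega'$ do not involve $\varepsilon_0$. Then $\exp\omega_a=(\exp\omega')(1+\alpha\varepsilon_0)$. Separating the terms of (1) with and without $\varepsilon_0$, we get
$$(\exp\omega')(1+\alpha)=\sum_{I\subset\{1,\dots,m\}}\widetilde Q_I(a)\,\varepsilon_I.$$
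Since $(1+[a])(1+\alpha\varepsilon_0)=(1+\alpha)(1+\varepsilon_0)$, it follows that
$$(1+[a])\exp\omega_a=\sum_{\text{all }J}\widetilde Q_J(a)\,\varepsilon_J.\tag{2}$$

Next, $\widetilde Q_{i,j}(\bar b)=(-1)^{i+j}\widetilde Q_{i,j}(b)$, so (1) gives
$$\exp(-\omega_{\bar b})=\sum_{\#J\text{ even}}\sigma_J\,\widetilde Q_J(b)\,\varepsilon_J,\qquad \sigma_J=(-1)^{\#J/2+\sum_{j\in J}j}.\tag{3}$$
Let $J'$ be the complement of $J$ in $\{0,\dots,m\}$. There are $\sum_{j\in J}j-\binom{\#J}2$ pairs $i<j$ with $i\in J'$ and $j\in J$. Hence $\varepsilon_{J'}\varepsilon_J=\sigma_J\,\varepsilon_m\cdots\varepsilon_0$ when $\#J$ is even.

The top coefficient of the product of (2) and (3) is therefore $\sum_{\#J\text{ even}}\widetilde Q_{J'}(a)\widetilde Q_J(b)$. This is $\Theta_m(a,b)$, because $J\smallsetminus\{0\}$ runs once through the subsets of $\{1,\dots,m\}$. $\square$

**Proposition 2.2** (cancellation). *If $a\bar a=b\bar b$, then for every series $g$,*
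$$\Theta_m(ga,\bar gb)=\Theta_m(a,b).$$

*Proof.* Put
$$N_{a,b}(s,t)=\frac{s-t}{s+t}\,\bigl(a(s)a(t)-\bar b(s)\bar b(t)\bigr).$$
The bracket vanishes for $t=-s$, so $N_{a,b}$ is an antisymmetric power series in $s,t$. The expansion
$$\frac{s-t}{s+t}=1+2\sum_{p\ge1}(-t/s)^p$$
shows that its coefficient of $s^it^j$, for $i>j\ge 0$, is $\widetilde Q_{i,j}(a)-\widetilde Q_{i,j}(\bar b)$. In other words, the embedding
$${\textstyle\bigwedge^2}W\hookrightarrow W\otimes W=\mathcal R[s,t]/(s^{m+1},t^{m+1}),\qquad \varepsilon_i\varepsilon_j\mapsto s^it^j-s^jt^i,$$
sends $\omega_a-\omega_{\bar b}$ to $N_{a,b}$. The pair $(ga,\bar gb)$ also satisfies the hypothesis, and
$$N_{ga,\bar gb}(s,t)=g(s)g(t)\,N_{a,b}(s,t).$$

Multiplication by $g$ on $W$ induces an automorphism of the exterior algebra. It sends $[a]$ to $[ga]$ and, by the last identity, $\omega_a-\omega_{\bar b}$ to $\omega_{ga}-\omega_{g\bar b}$. So it carries the element of Lemma 2.1 for $(a,b)$ to the one for $(ga,\bar gb)$. But multiplication by $g$ is unitriangular, so it acts trivially on the top exterior power. $\square$

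**Corollary 2.3.** *(i) If the series $h$ is a polynomial of degree less than $m$, then $\Theta_m(h,h)=0$.*

*(ii) If $h=\prod_{i=0}^m(1+x_it)$, then in $\mathbb Z[x_0,\dots,x_m]$,*
$$\Theta_m(h,h)=2^m\prod_{0\le i<j\le m}(x_i+x_j).$$

*Proof.* (i) All the $\widetilde Q_{m,j}(h)$ vanish. One of $I$ and $\rho_m\smallsetminus I$ contains $m$, and the matrix of its Pfaffian has a zero row.

(ii) Set $x_j=-x_i$ for a pair $i<j$. Then $h=gh'$ with $g=\bar g=1-x_i^2t^2$ and $\deg h'<m$. By Proposition 2.2 and (i), $\Theta_m(h,h)$ becomes $\Theta_m(h',h')=0$. Hence $\Theta_m(h,h)$ is divisible by $\prod_{i<j}(x_i+x_j)$. Both are homogeneous of degree $m(m+1)/2$, so the quotient is a constant.

To find it, order monomials lexicographically with $x_0>x_1>\cdots$. The leading term of $h_i$ is $\mu_i=x_0\cdots x_{i-1}$, where $\mu_0=1$. That of $\widetilde Q_{i,j}(h)$ is $\mu_i\mu_j$, since at most $j-p$ variables occur squared in any monomial of $h_{i+p}h_{j-p}$. A Pfaffian whose entries above the diagonal are all $1$ equals $1$, so the leading term of $\widetilde Q_I(h)$ is $\prod_{i\in I}\mu_i$. Each of the $2^m$ summands of $\Theta_m(h,h)$ thus has leading term $\mu_1\cdots\mu_m$, and so does $\prod_{i<j}(x_i+x_j)$. $\square$

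**Remark 2.4.** The choice $g=1/\bar b$ in Proposition 2.2 gives
$$\Theta_m(a,b)=\Theta_m(a/\bar b,1)=\widetilde Q_{\rho_m}(a/\bar b).$$
This is the passage between the sums of [P-R] and the single Pfaffians of [K] and [A-F1]. It is not needed below.

## 3. The classes of the degeneracy loci

We begin with the Grassmannian, in the notation of Section 1.

**Proposition 3.1.** *The equality $\nu[\Omega]=\Theta_m(R^\vee,F_0^\vee)$ holds in $A_T^d(G)$.*

*Proof.* By Lemma 1.2(ii), it is enough to compare the two sides at the points $E_S$ with $\#S\le k$. There the Chern polynomials of $R^\vee$ and $F_0^\vee$ are $gh$ and $\bar gh$, where
$$h=\prod_{i\in S}(1+x_it),\qquad g=\prod_{i\notin S}(1-x_it).$$
By Proposition 2.2, the right-hand side restricts to the polynomial $\Theta_m(h,h)\in\mathbb Z[x_1,\dots,x_n]$.

If $\#S<k$, then $\#S<m$; in case 3 this follows from the parity of $\#S$. So $\Theta_m(h,h)=0$ by Corollary 2.3(i). Also $[\Omega]|_S=0$, because $E_S\notin\Omega$.

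If $\#S=k$, apply Corollary 2.3(ii), with one variable set to zero in cases 1 and 2. The result is the value of $\nu[\Omega]|_S$ given in Lemma 1.1(ii). $\square$

Now let $V,E,F$ be bundles on $X$ as in the Introduction. The isometries $V_0\to V_x$ taking $F_0$ to $F_x$ form a principal $H$-bundle $\mathcal X\to X$. Indeed, a local basis of $F$ extends to a standard basis of $V$; in case 2 one normalizes $v$ on an étale cover.

The subbundle $E$ is a section of the Grassmannian bundle $(\mathcal X\times G)/H$, or equivalently an equivariant map $\mathcal X\to G$. As in [P-R, Section 9], the scheme $D^k$ is the inverse image of $(\mathcal X\times\Omega)/H$ under this section.

**Theorem 3.2.** *Let $X$ be a pure-dimensional Cohen–Macaulay scheme. In case 3 assume that $\dim(E\cap F)_x\equiv k\pmod2$ for all $x$. If $D^k$ is empty or of pure codimension $d$, then in $A_*(X)$,*
$$\nu\,[D^k]=\Bigl(\sum_{I\subset\{1,\dots,m\}}\widetilde Q_IE^\vee\cdot\widetilde Q_{\rho_m\smallsetminus I}F^\vee\Bigr)\cap[X].$$

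*Proof.* As in the construction of equivariant Chow groups, choose an invariant open set $U$ in a representation of $H$. We take its complement to have codimension greater than $d$, and $U\to U/H$ to be a principal bundle over a smooth variety. Put
$$Y=(G\times U)/H,\qquad Z=(\Omega\times U)/H,\qquad X'=(\mathcal X\times U)/H.$$
Then $Y$ is smooth, and $Z$ is Cohen–Macaulay by (A).

In the sequence
$$(G\times U)/T\longrightarrow(G\times U)/B\longrightarrow Y,$$
the first map is a tower of affine bundles, and the second is the flag bundle of the vector bundle induced by $F_0$. So $A^d(Y)$ injects into $A^d((G\times U)/T)=A_T^d(G)$. Proposition 3.1 therefore gives
$$\nu[Z]=\Theta_m(R^\vee,F_0^\vee)\quad\text{in }A^d(Y).\tag{4}$$

The scheme $X'$ is open in a vector bundle over $X$, with complement of codimension greater than $d$. Hence it is pure-dimensional and Cohen–Macaulay, and the projection $q:X'\to X$ induces an isomorphism of Chow groups in codimension $d$.

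The map $\mathcal X\to G$ induces $\psi:X'\to Y$. It pulls $R$ and $F_0$ back to $q^*E$ and $q^*F$, and $\psi^{-1}Z=q^{-1}D^k$ as schemes. By (B),
$$q^*[D^k]=\psi^*[Z]\cap[X'].\tag{5}$$
Multiply by $\nu$, substitute (4), and use the injectivity of $q^*$. $\square$

**Remark 3.3.** In case 1 this is [P-R, Theorem 9.1]. In cases 2 and 3 it is Theorems 9.5 and 9.6 of that paper with the denominator $2^m$ cleared. The formulas in $\widetilde P$-polynomials hold as written whenever division by $2$ is unambiguous. In the presence of $2$-torsion they have to be read through a universal integral class; compare the footnote to [P-R, Theorem 9.5]. The proof gives this as well. By (4), the universal sum of $\widetilde Q$-polynomials is $2^m$ times the integral class $[Z]$, and by (5) this class pulls back to $[D^k]$ itself.

## 4. The diagonal and the orthogonality theorem

The class of the diagonal is the case $k=n$ of Theorem 3.2, so the order of argument in [P-R] can now be reversed. We use this class as a reproducing kernel, in the spirit of [L-P1].

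Let $X$ be a smooth variety, and let $\pi:\mathcal G\to X$ be the Grassmannian bundle of isotropic rank $n$ subbundles of $V$, with tautological subbundle $R$. In cases 2 and 3, assume as in [P-R] that $V$ has one such subbundle $F$, and take coefficients in $\mathbb Z[1/2]$. In case 3, let $\mathcal G$ be either component.

Put $m=n$ in cases 1 and 2, and $m=n-1$ in case 3. Let $u_I$ denote $\widetilde Q_IR^\vee$ in case 1 and $\widetilde P_IR^\vee$ otherwise.

**Corollary 4.1** ([P-R, Theorem 5.23]). *For $I,J\subset\{1,\dots,m\}$,*
$$\pi_*(u_{\rho_m\smallsetminus I}\cdot u_J)=\delta_{I,J}.$$

*Proof.* In case 1 we may also assume that $F$ exists, by passing to the bundle of isotropic flags, a tower of projective bundles. Since $\pi_*$ commutes with base change, the reduction in the proof of Theorem 3.2 applies, with the complement of $U$ of sufficiently large codimension. It leaves us with $\pi_*:A_T^*(G)\to A_T^*$. By Lemma 1.2(i), whose proof applies to either component in case 3, $A_T^*(G)$ is free of rank $2^m$.

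Apply Theorem 3.2 with $k=n$ to the two tautological bundles on $(G\times G\times U)/T$. The locus is the diagonal $\Delta$, so
$$[\Delta]=\sum_I p_1^*u_I\cdot p_2^*u_{\rho_m\smallsetminus I},$$
where $p_1,p_2$ are the projections. For every $\xi\in A_T^*(G)$ it follows that
$$\xi=p_{1*}\bigl([\Delta]\cdot p_2^*\xi\bigr)=\sum_I\pi_*(u_{\rho_m\smallsetminus I}\cdot\xi)\,u_I.$$
Thus the $2^m$ elements $u_I$ generate a free module of rank $2^m$, and so form a basis. Take $\xi=u_J$ and compare coefficients. $\square$

## References

[A-F1] D. Anderson, W. Fulton, *Degeneracy loci, Pfaffians, and vexillary signed permutations in types B, C, and D*, arXiv:1210.2066.

[A-F2] D. Anderson, W. Fulton, *Chern class formulas for classical-type degeneracy loci*, Compositio Math. 154 (2018); revised version, arXiv:1504.03615.

[DC-P] C. De Concini, P. Pragacz, *On the class of Brill–Noether loci for Prym varieties*, Math. Ann. 302 (1995).

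[E-G] D. Edidin, W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998).

[F-R] L. Fehér, R. Rimányi, *Calculation of Thom polynomials for group actions*, arXiv:math/0009085.

[F1] W. Fulton, *Intersection Theory*, Springer, 1984.

[F2] W. Fulton, *Determinantal formulas for orthogonal and symplectic degeneracy loci*, J. Differential Geom. 43 (1996).

[G] W. Graham, *The class of the diagonal in flag bundles*, J. Differential Geom. 45 (1997).

[I] T. Ikeda, *Schubert classes in the equivariant cohomology of the Lagrangian Grassmannian*, Adv. Math. 215 (2007).

[I-M-N] T. Ikeda, L. Mihalcea, H. Naruse, *Double Schubert polynomials for the classical groups*, Adv. Math. 226 (2011).

[K] M. Kazarian, *On Lagrange and symmetric degeneracy loci*, preprint, 2000.

[K-T] A. Kresch, H. Tamvakis, *Double Schubert polynomials and degeneracy loci for the classical groups*, Ann. Inst. Fourier 52 (2002).

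[L-P1] A. Lascoux, P. Pragacz, *Operator calculus for $\widetilde Q$-polynomials and Schubert polynomials*, Adv. Math. 140 (1998).

[L-P2] A. Lascoux, P. Pragacz, *Orthogonal divided differences and Schubert polynomials, $\widetilde P$-functions, and vertex operators*, Michigan Math. J. 48 (2000).

[M] D. Mumford, *Theta characteristics of an algebraic curve*, Ann. Sci. École Norm. Sup. (4) 4 (1971).

[P] P. Pragacz, *Algebro-geometric applications of Schur S- and Q-polynomials*, in: Lecture Notes in Math. 1478, Springer, 1991.

[P-R] P. Pragacz, J. Ratajski, *Formulas for Lagrangian and orthogonal degeneracy loci; $\widetilde Q$-polynomial approach*, Compositio Math. 107 (1997). Statements are numbered as in arXiv:alg-geom/9602019.

[R] A. Ramanathan, *Schubert varieties are arithmetically Cohen–Macaulay*, Invent. Math. 80 (1985).

[S] I. Schur, *Über die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen*, J. Reine Angew. Math. 139 (1911).

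[St] J. Stembridge, *Nonintersecting paths, Pfaffians, and plane partitions*, Adv. Math. 83 (1990).

[T] B. Totaro, *The Chow ring of a classifying space*, in: Proc. Sympos. Pure Math. 67, Amer. Math. Soc., 1999.
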